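# Rational intersection points of plane curves over finite fields: beyond two cubics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaplan and Matei counted the pairs of plane cubics over $\mathbb F_q$ with exactly $k$ rational intersection points, and found polynomials in $q$. We give an exact formula for a cubic and a curve of arbitrary degree. We determine all pairs of degrees for which the distribution is polynomial. We also prove their conjecture that the number of totally split intersections is not polynomial when the smaller degree is $3$ or $4$, and when one degree is large compared with the other.

## 1. Introduction

For $d\le e$, let $c_k(d,e)$ be the number of pairs $(f,g)$ of nonzero coprime ternary forms over $\mathbb F_q$, of degrees $d$ and $e$, with exactly $k$ common zeros in $\mathbb P^2(\mathbb F_q)$.

### Previous results

Entin [En] found the main term of $c_k(d,e)$ as $q\to\infty$. Kaplan and Matei [KM] gave exact polynomial formulas for $(d,e)=(2,2),(2,3),(3,3)$ and $q>2$, and announced polynomial formulas for $d=2$. They conjectured [KM, Remark 2] that $c_{de}(d,e)$ is not a polynomial in $q$ whenever $d\ge3$ and $(d,e)\ne(3,3)$. Their evidence was the appearance of Hecke traces in the dual of the code of plane cubics [Ka].

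Related work treats systems of conics [JV] and single quartics [Zh]. I know of no earlier exact formula or proof of non-polynomiality for any $d\ge3$, $e\ge4$.

### The exact formula

Fix $e\ge3$. Put $N=3e$, $y=1+w$, $[n]=(q^n-1)/(q-1)$, and
$$\ell(n,a)=\sum_{j=0}^{a}\binom nj[a+1-j]\,w^j .$$
Let $G$ be an abelian group of order $m$ with $\psi_r(G)$ elements of order $r$. For $\mathbf N=(N_i)$ equal to $(3e)$, $(e,2e)$ or $(e,e,e)$, put
$$R(G,\mathbf N)=\frac{w^N}{m}\sum_{r\mid e,\ r>1}(-1)^{N+N/r}\,\psi_r(G)\prod_i\binom{m/r}{N_i/r}.$$

Singular cubics fall into fourteen types. To each we attach a mass $\nu$ and a weight $W$. Write
$$u_i=\frac{t_i}{1-t_i},\qquad v_i=\frac{t_i^2}{1-t_i^2},\qquad A_\varepsilon(t)=\frac{(1-\varepsilon t)(1+wt)^{q-\varepsilon}}{1-qt}.$$
Let $G_\varepsilon$ be cyclic of order $q-\varepsilon$ for $\varepsilon=\pm1$, and let $G_0=(\mathbb F_q,+)$. For types 1–8 set
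$$W=\frac1{q-\varepsilon}\,[\mathbf t^{\mathbf N}]\Big(\Sigma\cdot\prod_iA_\varepsilon(t_i)\Big)+R(G_\varepsilon,\mathbf N),$$
where $[\mathbf t^{\mathbf N}]$ extracts the coefficient of $\prod t_i^{N_i}$, and the data are as follows.

| | cubic | $1/\nu$ | $\varepsilon$ | $\mathbf N$ | $\Sigma$ |
|---|---|---|---|---|---|
| 1 | split nodal | $2$ | $1$ | $(3e)$ | $1+y(q-1)u_1^2$ |
| 2 | nonsplit nodal | $2$ | $-1$ | $(3e)$ | $1+y(q+1)v_1$ |
| 3 | cuspidal | $q-1$ | $0$ | $(3e)$ | $1+yqt_1u_1$ |
| 4 | line and conic meeting in two rational points | $2(q-1)$ | $1$ | $(e,2e)$ | $(1+y(q-1)u_1u_2)^2$ |
| 5 | line and conic meeting in conjugate points | $2(q+1)$ | $-1$ | $(e,2e)$ | $1+(q^2-1)v_1v_2$ |
| 6 | line tangent to conic | $q(q-1)$ | $0$ | $(e,2e)$ | $1+yqt_1t_2(1+(q-1)u_1u_2)$ |
| 7 | triangle of rational lines | $6(q-1)^2$ | $1$ | $(e,e,e)$ | $\prod_{i<j}(1+y(q-1)u_iu_j)$ |
| 8 | three concurrent rational lines | $6q^2(q-1)$ | $0$ | $(e,e,e)$ | $1+yqt_1t_2t_3\big(q-2+(q-1)\sum u_i+(q-1)^2u_1u_2u_3\big)$ |

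For the remaining types, put $J_e=[t_1^et_2^e]\,A_0(t_1)A_0(t_2)(1+y(q-1)u_1u_2)$.

| | cubic | $1/\nu$ | $W$ |
|---|---|---|---|
| 9 | line and two conjugate lines, not concurrent | $2(q^2-1)$ | $q^{2e-2}(q+w)\ell(q+1,e)-y\,\ell(q+1,e-2)$ |
| 10 | the same, concurrent | $2q^2(q-1)$ | $q^{2e-1}\ell(q+1,e)-y\,\ell(q,e-2)$ |
| 11 | three conjugate lines, not concurrent | $3(q^2+q+1)$ | $[N]$ |
| 12 | the same, concurrent | $3q^2(q-1)$ | $[N]+[N-1]w$ |
| 13 | double line and line | $q^2(q-1)^2$ | $q^{e-1}J_e$ |
| 14 | triple line | $q^3(q-1)^2(q+1)$ | $q^{2e-1}\ell(q+1,e)$ |

Write $\langle\phi\rangle=\sum_E\phi(E)/|\mathrm{Aut}\,E|$, summed over isomorphism classes of elliptic curves over $\mathbb F_q$. Inside these brackets, $m=\#E(\mathbb F_q)$ and $a=q+1-m$.

**Theorem 1.** For every prime power $q$ and every $e\ge3$,
$$\frac{\sum_kc_k(3,e)\,y^k}{(q-1)\,q^{\binom{e-1}2}\,|\mathrm{GL}_3(\mathbb F_q)|}
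=\Big\langle \ell(m,N-1)+\frac{w^N}{m}\binom mN+R\big(E(\mathbb F_q),(N)\big)\Big\rangle+\sum_{\text{14 types}}\nu W .$$

The elliptic curve sums are classical. Define $U_j$ by $\sum U_jx^j=(1-ax+qx^2)^{-1}$. Then $\langle1\rangle=q$, the odd moments of $a$ vanish, and
$$\langle U_j\rangle=-1-\tau_{j+2}(q)\qquad(j\ge2\text{ even})\tag{1}$$
by [Bi, De]. Here $\tau_k(q)$ is the trace of Frobenius on the Galois representation attached to $S_k(\mathrm{SL}_2(\mathbb Z))$. For prime $q$ it is the trace of $T_q$. The sums involving $\psi_r$, for $r$ prime to $q$, are expressed by Hecke traces of higher level in [KP].

For example, when $e=4$ the term $\langle\frac1m\binom m{12}\rangle$ is a polynomial minus $11(q-5)\tau_{12}(q)/12!$. When $e=3$ and $q=4$, the coefficient of $y^9$ on the right is $\frac1{24}+\frac1{54}+\frac1{18}=\frac{25}{216}$, in agreement with [KM].

### Non-polynomiality

Call a function of $q$ *weakly polynomial* if, for some $M$, it agrees with a polynomial at all prime powers $q\equiv1\pmod M$. This includes all quasi-polynomials, even those valid only in large characteristic.

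**Theorem 2.** The functions $c_0(d,e),\dots,c_{de}(d,e)$ are all polynomials in $q>2$ if and only if $d\le2$ or $(d,e)=(3,3)$. In every other case at least eleven of them are not weakly polynomial.

**Theorem 3.**

- **(a)** For $e\ge4$, none of $c_0(3,e),\dots,c_{3e}(3,e)$ is weakly polynomial.
- **(b)** For $e\ge5$, $c_{4e}(4,e)$ is not weakly polynomial.
- **(c)** For each $d\ge5$ there is $e_0(d)$ such that $c_{de}(d,e)$ is not weakly polynomial for $e\ge e_0(d)$.
- **(d)** $c_{16}(4,4)$ is not a polynomial.

Thus the Kaplan–Matei conjecture holds for $d=3$ and $d=4$, and for all but finitely many $e$ for each larger $d$. For the single count $c_{de}(d,e)$, the range $5\le d\le e<e_0(d)$ remains open, and we give no bound on $e_0(d)$.

## 2. Proof of Theorem 1

Let $C$ be the scheme $f=0$, with $f$ a nonzero cubic form, and let $H=\mathcal O_C(1)$. Forms of degree $e$ surject onto the $N$-dimensional space $H^0(C,H^e)$, with kernel of size $q^{\binom{e-1}2}$. A form is coprime to $f$ exactly when its image defines a Cartier divisor. Since $H^0(C,\mathcal O_C)=\mathbb F_q$,
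$$\sum_kc_k(3,e)y^k=(q-1)q^{\binom{e-1}2}\sum_fW_C,\qquad W_C=\sum_Dy^{\#D(\mathbb F_q)},$$
where $D$ runs over the effective Cartier divisors in the class $H^e$. We compute $W_C$ by Fourier analysis on the Picard group.

### 2.1. Smooth cubics and types 1–8

Let $C_i$ be the components of $C$, and let $C_i^\circ$ be the part of $C_i$ where $C$ is smooth. Let $G$ be the group of line bundles of multidegree zero, and $m=|G|$.

**Claim A.** *For $n\ge1$, the effective divisors of degree $n$ on $C_i^\circ$ are equidistributed in their coset of $G$.*

For smooth $C$ this is Riemann–Roch. Otherwise the normalization $\mathbb P^1$ of $C_i$ carries a subscheme $\mathfrak m$ of length two. It is the conductor if $C$ is integral, and the intersection with the other components if not. A line bundle of multidegree zero is determined by its gluing along $\mathfrak m$, so
$$G\cong\mathcal O_{\mathfrak m}^*/\mathbb F_q^*\cong G_\varepsilon.$$
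Up to a fixed translation, the class of the divisor of a binary form is its restriction to $\mathfrak m$. Restriction is linear and surjective in each degree $n\ge1$. This proves the claim.

In particular, $C_i^\circ(\mathbb F_q)$ maps bijectively to a coset of $G$. For singular $C$, the zeta function of $C_i^\circ$ is $(1-\varepsilon t)/(1-qt)$.

**Claim B.** *The nonzero effective Cartier divisors of a given multidegree supported at a singular closed point $P$ are equidistributed in their coset of $G$.*

Let $O$ be the complete local ring at $P$ and $\widetilde O$ its normalization. Put $\Gamma=\widetilde O^*$ if $P$ is a node, and $\Gamma=1+\operatorname{rad}\widetilde O$ otherwise. The descriptions of $O$ below show that multiplication by $\Gamma$ preserves its maximal ideal. So $\Gamma$ permutes the divisors in question, translating their classes through a homomorphism $\Gamma\to G$.

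This homomorphism is onto. Indeed, $G$ is the quotient of $\prod_P\widetilde O_P^*/O_P^*$ by the constants on the components. In the nodal cases the constants absorb the gluing parameters at all nodes but one. In the other cases there is one singular point, and $\widetilde O^*$ is generated by $\Gamma$ and the constants. This proves the claim.

**Local counts.** The divisors in Claim B are the nonunits of $O$ that are not zero divisors, modulo $O^*$. We count them by their valuations on the branches.

- At a node, the maximal ideal is $\operatorname{rad}\widetilde O$. Each positive valuation vector occurs $[\widetilde O^*:O^*]$ times. This index is $q-1$ at a split rational node, $q+1$ at a nonsplit one, and $q^2-1$ in type 5. In the last two cases the branches have degree two.
- At a cusp, $O=\mathbb F_q+x^2\mathbb F_q[[x]]$. Each valuation $\ge2$ occurs $q$ times.
- In type 6, $O$ consists of the pairs of power series congruent modulo $x^2$, and the index is $q(q-1)$. The vector $(1,1)$ occurs $q$ times. Each vector with both entries $\ge2$ occurs $q(q-1)$ times.
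- In type 8, $O$ consists of the triples with equal constant terms and with linear coefficients summing to zero. The index is $q(q-1)^2$. The vector $(1,1,1)$ occurs $q(q-2)$ times. Each permutation of $(1,1,j)$ with $j\ge2$ occurs $q(q-1)$ times. Each vector with all entries $\ge2$ occurs $q(q-1)^2$ times.

No other vectors occur. Hence the series $\Sigma$ in the table is $\sum_Dy^{\#D(\mathbb F_q)}\mathbf t^{\deg D}$, summed over the effective Cartier divisors supported on the singular locus.

**Fourier inversion.** Choose $P_i\in C_i^\circ(\mathbb F_q)$, and extend each character $\chi$ of $G$ to $\operatorname{Pic}C$ by $\chi(P_i)=1$. Then
$$W_C=\frac1m\sum_\chi\chi(H)^{-e}\,[\mathbf t^{\mathbf N}]Z_\chi,\qquad Z_\chi=\sum_{D\ge0}\chi(D)\,y^{\#D(\mathbb F_q)}\,\mathbf t^{\deg D}.$$
The series $Z_\chi$ is an Euler product. A smooth rational point $P\in C_i$ contributes the factor $(1+w\chi(P)t_i)/(1-\chi(P)t_i)$.

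For $\chi=1$ and $C$ singular, we get $Z_1=\Sigma\prod_i A_\varepsilon(t_i)$. For $\chi=1$ and $C$ smooth, we get
$$Z_1=(1+wt)^m\Big(1+\frac{mt}{(1-t)(1-qt)}\Big),$$
which contributes $\frac{w^N}m\binom mN+\ell(m,N-1)$.

If $\chi$ has order $r>1$, Claims A and B give
$$Z_\chi=\prod_i\prod_{P\in C_i^\circ(\mathbb F_q)}(1+w\chi(P)t_i)=\prod_i\big(1-(-wt_i)^r\big)^{m/r}.$$
Its $\mathbf t^{\mathbf N}$-coefficient is $(-1)^{N+N/r}w^N\prod_i\binom{m/r}{N_i/r}$ if $r$ divides every $N_i$, and is zero otherwise. If $C$ is reducible, then $N_1=e$. So only $r\mid e$ contributes, $\chi(H)^e=1$, and the nontrivial characters give $R(G,\mathbf N)$.

For integral $C$ we average over $H$. Take a pointed Weierstrass curve $(E,P_1)$, smooth or not, and a line bundle $H$ of degree three. There are $|\mathrm{PGL}_3|$ corresponding plane embeddings, and each image has $q-1$ equations. Each plane cubic has $m$ choices of $P_1$. Therefore
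$$\sum_{f\text{ geometrically integral}}W_C=|\mathrm{GL}_3|\sum_{(E,P_1)}\frac1{|\mathrm{Aut}(E,P_1)|}\cdot\frac1m\sum_{H\in\operatorname{Pic}^3E}W_{(E,H)} .$$
The average of $\chi(H)^{-e}$ is $1$ if $r\mid e$ and $0$ otherwise. So we again obtain $R(G,\mathbf N)$. The singular pointed curves have $2$, $2$ and $q-1$ automorphisms, which gives the masses of types 1–3.

### 2.2. Types 9–14 and the masses

Weight a nonzero binary form of degree $a$ by $y^k$, where $k$ is its number of zeros among $n$ given rational points. Expanding $(1+w)^k$ shows that the total weight, up to scalars, is $\ell(n,a)$.

In types 9 and 10, write $f=LQ$ with $L$ linear. First count the sections that are nonzero on $L$. In type 9, restriction to $L$ and to the vertex of $Q$ is surjective with kernel of dimension $2e-2$. In type 10, restriction to $L$ has kernel of dimension $2e-1$. This gives the first terms. Then subtract the sections $Qg'$, where $g'$ is a nonzero binary form of degree $e-2$ on $L$. All of these vanish at the vertex, which gives the second terms.

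In types 11 and 12, every nonzero section is allowed, and $C$ has respectively zero and one rational point. In types 13 and 14, restrict to the reduced curve. The kernels have dimensions $e-1$ and $2e-1$. On a pair of lines a line bundle is determined by its multidegree, so the Euler product gives $J_e$.

Finally, $\nu$ is the number of curves of the given type divided by $|\mathrm{PGL}_3|$. There are $q^5-q^2$ smooth conics, each with $\binom{q+1}2$ secants, $\binom q2$ external lines and $q+1$ tangents. There are $(q^3-q)(q^3-q^2)/3$ curves of type 11. The numbers of curves of types 7–10 and 12–14 are $q^2+q+1$ times
$$\tfrac{q^3(q+1)}6,\quad\tfrac{q^3-q}6,\quad\tfrac{q^3(q-1)}2,\quad\tfrac{q^3-q}2,\quad\tfrac{q^3-q}3,\quad q^2+q,\quad1$$
respectively. These give the stated masses. ∎

## 3. An obstruction to polynomiality

We use Hodge numbers to obstruct polynomiality, as is done for moduli of curves in [CLPW, PW].

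Identify two functions of $q$ if they agree for all $q\equiv1\pmod M$, for some $M$. Let $\mathcal L_n$ be the $\mathbb Q(q)$-span of the functions $\#X(\mathbb F_q)$, where $X$ is separated of finite type over $\mathbb Z$ and $\dim X_{\mathbb Q}\le n$. Weakly polynomial functions lie in $\mathcal L_0$. Varieties of dimension $n$ that are birational over $\mathbb Q$ have the same count modulo $\mathcal L_{n-1}$.

Write $p_g$ for the geometric genus of a smooth projective model.

**Lemma 4.** If $\dim X_{\mathbb Q}=n\ge1$ and some $n$-dimensional component of $X_{\mathbb C}$ has $p_g>0$, then $\#X\notin\mathcal L_{n-1}$.

*Proof.* Suppose $P(q)\,\#X=\sum P_i(q)\,\#X_i$, with integer polynomials $P\ne0$ and $P_i$, and with $\dim (X_i)_{\mathbb Q}<n$. Katz [HRV, Appendix] proved that two schemes over a finitely generated subring of $\mathbb C$, having equal point counts over every finite field to which that ring maps, have equal Hodge–Deligne polynomials $E(\,\cdot\,;u,v)$. Applying this over $\mathbb Z[1/M,\zeta_M]$ gives
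$$P(uv)E(X)=\sum P_i(uv)E(X_i).$$

Take the monomials $u^iv^j$ with $i-j=n$. A variety of dimension less than $n$ has none. So in dimension $n$ this part of $E$ is an additive birational invariant, equal to $(-u)^n$ times the sum of $p_g$ over the $n$-dimensional components. It is nonzero on the left and zero on the right, a contradiction. ∎

A nonzero cusp form $\phi$ of weight $j+2$ gives a holomorphic top form $\phi(\tau)\,d\tau\wedge dz_1\wedge\dots\wedge dz_j$ on a smooth projective model of $M_{1,j+1}$; see [De] and [FP, §2]. Hence
$$\#M_{1,j+1}\notin\mathcal L_j\qquad\text{for } j=10\text{ and for even }j\ge14.\tag2$$

## 4. Proof of Theorem 3(a)

Write $(x)_j$ for the falling factorial. A count weighted by automorphisms equals the point count of the coarse moduli space, so $\langle(m-1)_j\rangle=\#M_{1,j+1}$. Consequently $\langle a^j\rangle\in\mathcal L_{j+1}$ for all $j$, and $\langle a^j\rangle\notin\mathcal L_j$ for the values of $j$ in (2).

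In Theorem 1, the singular types contribute rational functions of $q$ when $q\equiv1\pmod{2e}$. The elliptic $R$-term is a combination of sums $\langle\psi_r\cdot(m-1)_j\rangle$ with $j<N/r$. These count $(j+1)$-pointed genus one curves with a point of order $r$, so they lie in $\mathcal L_{\lfloor N/2\rfloor}$.

Put $s=N-k$ and extract the coefficient of $y^k$. Modulo $\mathcal L_{\lfloor N/2\rfloor}$, the count $c_k(3,e)$ is a nonzero $\mathbb Q(q)$-multiple of $\langle\Phi_s\rangle$, where
$$\Phi_s=(m-1)_{N-1}+\sum_{i=1}^s(-1)^i(s)_i\,[i]\,(m)_{N-i}.$$
Substituting $m=q+1-a$ gives
$$\Phi_s=(1-s)(-a)^{N-1}+\beta_s(-a)^{N-2}+\cdots,$$
$$\beta_s=(s-1)(s-N+1)(q+1)+s\binom{N-1}2-\binom N2 .$$
The polynomial $\beta_s$ is never zero. Only $s=1$ and $s=N-1$ need checking, and they give a negative and a positive constant.

If $e$ is even, then $\langle a^{N-1}\rangle=0$, and (2) with $j=N-2$ gives $\langle\Phi_s\rangle\notin\mathcal L_{N-2}$. If $e$ is odd and $s\ne1$, use (2) with $j=N-1$.

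There remains $e$ odd and $s=1$, where $\Phi_1=-(N-1)(q-a)_{N-2}$. The highest even power of $a$ that occurs is $a^{N-3}$, which settles $e\ge7$.

For $e=5$, equation (1) and $S_{14}=0$ give $\langle a^{12}\rangle\equiv11q\langle a^{10}\rangle$ modulo $\mathcal L_{10}$. In $(q-a)_{13}$, the coefficients of $a^{12}$ and $a^{10}$ have degrees $1$ and $3$ in $q$. Their contributions cannot cancel, so $\langle\Phi_1\rangle\notin\mathcal L_{10}$. ∎

## 5. Proof of Theorem 2

The case $(3,3)$ is [KM, Theorem 1]. For $d\le2$, argue as in §2.2. A line, smooth conic, double line, pair of rational lines and pair of conjugate lines have the weights
$$\ell(q+1,e),\quad\ell(q+1,2e),\quad q^e\ell(q+1,e),\quad J_e,\quad\ell(1,2e),$$
and each occurs a polynomial number of times.

Now let $d\ge3$ and $e\ge4$. Consider the moments
$$\mathsf M_j=\sum_k(k)_j\,c_k(d,e)=\sum_SF_S .$$
Here $S$ runs over ordered $j$-tuples of distinct rational points, and $F_S$ counts the coprime pairs vanishing on $S$. We will show that
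$$\mathsf M_0,\dots,\mathsf M_9\in\mathcal L_{10},\qquad \mathsf M_{10}\notin\mathcal L_{10}.\tag3$$
This suffices. If at most ten of the $c_k$ lay outside $\mathcal L_{10}$, the first ten relations and a Vandermonde determinant would put all of them in $\mathcal L_{10}$. That contradicts the last assertion of (3).

**Step 1: a formula for $F_S$.** For $U\subseteq S$, let $I_U(a)$ be the space of forms of degree $a$ vanishing on $U$. Put $P_U(t)=\sum_a[\dim I_U(a)]t^a$. For $T\subseteq S$ put
$$\zeta_T(t)=\sum_{U\subseteq T}(-1)^{|U|}P_U(t),\qquad\Pi_T(x,z)=\sum_{U\subseteq T}(-1)^{|U|}P_U(x)P_U(z).$$
Taking each form up to scalars, $\zeta_T$ counts forms with no zero in $T$, and $\Pi_T$ counts pairs with no common zero in $T$. Factoring out the greatest common divisor shows that $\Pi_T(x,z)/\zeta_T(xz)$ counts the coprime pairs among them. Hence
$$F_S=(q-1)^2\,[x^dz^e]\sum_{T\subseteq S}(-1)^{|T|}\frac{\Pi_T(x,z)}{\zeta_T(xz)}.\tag4$$
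So $F_S$ is a polynomial in $q$ that depends only on the numbers $\dim I_U(a)$. These numbers divide configuration space into finitely many $\mathrm{PGL}_3$-stable strata defined over $\mathbb Z$.

**Step 2: small strata.** For $j\le10$, a stratum of dimension at most $18$ has its count in $\mathcal L_{10}$. If a configuration contains a frame (four points, no three collinear), move its first frame to standard position. This removes a factor $|\mathrm{PGL}_3|$ and eight dimensions. A configuration without a frame has all but at most one of its points on a line. Such configurations form a set of dimension at most $13$, and normalizing the first two points removes four dimensions.

This proves (3) for $j\le9$.

**Step 3: divisors.** Let $j=10$. The complement of the open stratum is the union of the irreducible hypersurfaces on which three given points are collinear, six given points lie on a conic, or all ten lie on a cubic.

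Modulo $\mathrm{PGL}_3$, those of the first two kinds are rational over $\mathbb Q$, as one sees by using four of the other points as a frame. So their counts lie in $\mathcal L_{10}$.

The quotient of the last hypersurface is birational to $M_{1,11}$. Indeed, the plane embedding of the cubic is recorded by the point $p_{11}$ with $H=\mathcal O(p_1+p_2+p_{11})$. Therefore
$$\mathsf M_{10}\equiv(F_1-F_0)\,|\mathrm{PGL}_3|\,\#M_{1,11}\pmod{\mathcal L_{10}},$$
where $F_0$ is the polynomial (4) for ten general points, and $F_1$ is that for ten general points on a cubic. By (2), it remains to prove $F_1\ne F_0$.

**Step 4: no cancellation.** The two strata differ only in $\dim I_S(3)$. Put $n_a=a(a+3)/2$ and $P(t)=\sum_{a\ge4}[n_a-9]t^a$. Then $P_S$ equals $P$ on the first stratum and $P+t^3$ on the second. Only the term $T=S$ of (4) changes. Labelling its two versions by $0$ and $1$, we have
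$$\zeta_1=\zeta_0+t^3,\qquad\Pi_1=\Pi_0+x^3P(z)+z^3P(x)+x^3z^3 .$$
Write $1/\zeta_1=\sum\mu_it^i$. Then
$$\frac{F_1-F_0}{(q-1)^2}=\mu_{d-3}\,\theta-Q,\qquad Q=[x^{d-3}z^{e-3}]\frac{\Pi_0(x,z)}{\zeta_0(xz)\zeta_1(xz)},$$
where $\theta=[n_{e-d+3}-9]$ if $e>d$, and $\theta=1$ if $e=d$.

As polynomials in $q$, the $t^a$-coefficients of $\zeta_0$ and $\zeta_1$ have leading term $q^{n_a}$. The $x^az^b$-coefficient of $\Pi_0$ has leading term $q^{n_a+n_b}$. Since $n_{a+b}=n_a+n_b+ab$, it follows that $\mu_i$ has leading term $-q^{n_i}$ for $i\ge1$, and that $Q$ has leading term $q^{n_{d-3}+n_{e-3}}$.

If $d\ge4$, both $\mu_{d-3}\theta$ and $-Q$ have negative leading coefficient. If $d=3$, their degrees are $n_e-10$ and $n_e-3e$, which differ. In either case $F_1\ne F_0$. ∎

## 6. Proof of Theorem 3(b) and (c)

Let $4\le d<e$, let $\gamma=\binom{d-1}2$, and put $n=de-\gamma$. Let $Y$ parametrize ordered reduced complete intersections of type $(d,e)$ whose first frame is in standard position. Such a set of points determines $f$ up to a scalar, and determines $g$ up to a scalar and a multiple of $f$. Thus
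$$(de)!\;c_{de}(d,e)=(q-1)^2q^{\binom{e-d+2}2}\,|\mathrm{PGL}_3|\;\#Y(\mathbb F_q).$$

Now work over $\mathbb C$. Let $B$ be a smooth dense open subset of the moduli space of smooth plane curves of degree $d$ without automorphisms. Let $\mathcal C^n$ be the $n$-th fibre power of its universal curve.

The linear system $|\mathcal O_C(e)|$ has dimension $n$, so $\dim Y=\dim\mathcal C^n$. A general $n$-tuple of points of $C$ lies in a unique member of the system. The resulting map $C^n\dashrightarrow|\mathcal O_C(e)|$ has finite fibres, so it is dominant and this member is reduced. Forgetting the last $\gamma$ points therefore gives a dominant, generically finite map from a component of $Y$ to $\mathcal C^n$. By Lemma 4, it suffices to prove $p_g(\mathcal C^n)>0$.

**A criterion.** We adapt the fibre power method of [CHM]. Let $\mathbb E$ be the Hodge bundle and $\lambda=\det\mathbb E\subset\mathbb E^{\otimes\gamma}$. Choose a smooth projective variety $B'$, generically finite over $B$, over which the universal curve extends to a stable family.

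*If a nonzero rational section of $K_B\otimes\mathbb E^{\otimes n}$ pulls back to a regular section of $K_{B'}\otimes\mathbb E^{\otimes n}$, then $p_g(\mathcal C^n)>0$.*

Indeed, the section is a rational top form on $\mathcal C^n$. Its pullback is a regular section of the dualizing sheaf of the $n$-th fibre power of the stable family. A fibre power of a generically smooth stable family over a smooth base has canonical singularities [CHM, §3]. So the pullback is holomorphic on a resolution. A form whose pullback under a dominant generically finite map is holomorphic is itself holomorphic, by taking the trace.

**Proof of (c).** Choose $b\ge1$ such that $\lambda^b$ descends to an ample line bundle on the Satake compactification of $\mathcal A_\gamma$. Choose a smooth projective model $\overline B$ of $B$ that maps to this compactification, and arrange that $B'$ maps to $\overline B$. By Torelli's theorem, the pullback $\Lambda$ of the ample bundle to $\overline B$ is big. Its pullback to $B'$ is $\lambda^b$.

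For each $0\le\rho<b\gamma$, choose a nonzero rational section $\alpha_\rho$ of $K_B\otimes\mathbb E^{\otimes\rho}$. Choose an effective divisor $T$ on $\overline B$ whose pullback dominates the poles on $B'$ of all the $\alpha_\rho$.

Since $\Lambda$ is big, $\Lambda^i(-T)$ has a nonzero section $s_i$ for every large $i$. The product $\alpha_\rho s_i$ satisfies the criterion with $n=\rho+ib\gamma$. This covers all large $n$, hence all large $e$.

**Proof of (b).** Here $B$ is open in $M_3$ and $n=4e-3$. On the stack $\overline{\mathcal M}_3$ we have $K=13\lambda-2\delta_0-2\delta_1$ [HM]. By the criterion, it suffices to find a nonzero section of $K\otimes\mathbb E^{\otimes n}$ on this stack. Sections of this kind are studied in [CFG].

A Siegel cusp form of degree three and weight $(j,0,k)$ gives a section of $\operatorname{Sym}^j\mathbb E\otimes\lambda^k$ vanishing on $\delta_0$. There are nonzero cusp forms of weights $(4,0,8)$, $(2,0,10)$ and $(0,0,12)$ [CG, §6]. The first, $\chi_{4,0,8}$, vanishes to order two along $\mathfrak H_2\times\mathfrak H_1$ [CFG, Lemma 4.1]. So it vanishes at least twice on $\delta_1$.

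If $\phi$ is any of these three forms, $\chi_{4,0,8}\otimes\phi$ is therefore a nonzero section of
$$K\otimes\operatorname{Sym}^4\mathbb E\otimes\operatorname{Sym}^j\mathbb E\otimes\lambda^{k-5}\ \subset\ K\otimes\mathbb E^{\otimes(j+3k-11)}.$$
This gives $n=17,21,25$. Multiplication by the theta series of $E_8$, which has weight four, increases $n$ by $12$. We obtain every $n=4e-3$ with $e\ge5$. ∎

## 7. Proof of Theorem 3(d)

For two quartics we use a $5$-adic argument. Consider the sets $S\subset\mathbb P^2(\mathbb F_q)$ of $16$ points that are complete intersections of two quartics. Each determines its pencil, so
$$\mu(q):=\frac{c_{16}(4,4)}{|\mathrm{GL}_2|\,|\mathrm{PGL}_3|}=\sum_{S\bmod\mathrm{PGL}_3}\frac1{|\operatorname{Stab}S|}.$$
No five points of $S$ are collinear. Thus $S$ contains a frame, $\operatorname{Stab}S$ embeds in $\mathfrak S_{16}$, and $16!\,\mu(q)\in\mathbb Z$.

Suppose $c_{16}(4,4)$ is a polynomial. Then $\mu$ is a rational function whose values at infinitely many integers have bounded denominators, so $\mu\in\mathbb Q[q]$. Hence for every prime $p\equiv1\pmod5$,
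$$\mu(p^{5^i})\longrightarrow\mu(1)\quad\text{in }\mathbb Q_5\text{ as }i\to\infty.\tag5$$
We compute $\mu(q)$ modulo $\mathbb Z_5$ for $q\equiv1\pmod5$ in characteristic greater than $5$.

**Symmetries of order five.** Every $5$-subgroup of $\mathrm{PGL}_3(\mathbb F_q)$ is conjugate into the diagonal torus. The set $S$ has a point off the coordinate triangle, where the torus acts freely. So a Sylow $5$-subgroup of $\operatorname{Stab}S$ has order $1$ or $5$.

An element of order five with a repeated eigenvalue would produce five collinear points of $S$. Thus every subgroup of order five in $\operatorname{Stab}S$ is conjugate to $A=\langle\operatorname{diag}(\zeta,\zeta^{-1},1)\rangle$, where $\zeta$ has order five. The normalizer of $A$ has order $2(q-1)^2$. The number of Sylow $5$-subgroups of a group is $1$ modulo $5$. Counting pairs of a set $S$ and a subgroup of order five preserving it therefore gives
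$$\mu(q)\equiv\frac{n_A}{2(q-1)^2}\pmod{\mathbb Z_5},$$
where $n_A$ is the number of $A$-stable sets $S$.

**The stable sets.** Such a set contains exactly one of the three fixed points of $A$, because $16\equiv1\pmod5$. Its pencil has a basis of two eigenforms, which meet transversally. Use coordinates $x,y,z$.

If $[1:0:0]\in S$, the eigenforms must contain $x^3y$ and $x^3z$ respectively. Neither can then contain $z^4$, so $[0:0:1]\in S$ as well, a contradiction. The same applies to $[0:1:0]$.

So the fixed point in $S$ is $[0:0:1]$, and the eigenforms lie in $\langle xz^3,x^2yz,y^4\rangle$ and $\langle yz^3,xy^2z,x^4\rangle$. The coefficients of $y^4$ and $x^4$ are nonzero, since the other fixed points are not in $S$. With $z=1$ and $u=xy$, the equations take the unique form
$$y^4=x(a+bu),\qquad x^4=y(c+hu),\qquad ac\ne0 .$$
There are no solutions at infinity. The solutions other than the origin have $u\ne0$ and are given by
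$$u^3=(a+bu)(c+hu),\qquad x^5=u(c+hu).$$

Put $v=1/u$, $\alpha=-b/a$ and $\beta=-h/c$. There are sixteen distinct rational solutions exactly when
$$v(v-\alpha)(v-\beta)=1/(ac)$$
has three distinct roots $v_i\in\mathbb F_q$ and each $c(v_i-\beta)/v_i^2$ is a fifth power.

Let $X\subset\mathbb P^3$ be the part of the quadric
$$\beta^2-(v_1+v_2+v_3)\beta+v_1v_2+v_1v_3+v_2v_3=0$$
on which the $v_i$ are distinct and nonzero. Let $X'\subset X(\mathbb F_q)$ be the subset where the three values $(v_i-\beta)/v_i^2$ agree modulo fifth powers.

A point of $X'$ has $q-1$ representatives $(v_1,v_2,v_3,\beta)$. Each admits $(q-1)/5$ values of $c$, and these data determine $a,b,h$. Dividing by the six orderings of the roots gives $n_A=(q-1)^2\#X'/30$. Hence
$$\mu(q)\equiv\#X'/60\pmod{\mathbb Z_5}.$$

**Descent to $\mathbb F_p$.** Let $q=p^{5^i}$ with $i\ge1$ and $p\equiv1\pmod5$. Every element of $\mathbb F_p^*$ is a fifth power in $\mathbb F_q$. So the $5$-group $\operatorname{Gal}(\mathbb F_q/\mathbb F_p)$ acts on $X'$ with fixed set $X(\mathbb F_p)$, and $\#X'\equiv\#X(\mathbb F_p)\pmod5$.

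The quadric is smooth and split, since its equation is
$$(\beta-v_1)(\beta-v_2)+v_3(v_1+v_2-\beta)=0.$$
The planes $v_i=0$ cut out three lines in each ruling, leaving $(p-2)^2$ points. Each plane $v_i=v_j$ cuts out a smooth conic containing $p-2$ of these points. Any two of the three conics meet exactly where $v_1=v_2=v_3=1$ and $\beta^2-3\beta+3=0$. Hence
$$\#X(\mathbb F_p)=(p-2)^2-3(p-2)+2\Big(1+\Big(\frac{-3}p\Big)\Big).$$

This is $3$ modulo $5$ for $p\equiv1\pmod{15}$, and $4$ modulo $5$ for $p\equiv11\pmod{15}$. By (5), $\mu(1)$ is congruent modulo $\mathbb Z_5$ to both $3/60$ and $4/60$. This is impossible. ∎
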